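\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=20mm, right=20mm, bottom=25mm, top=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sat}{\mathrm{sat}^*}

\begin{document}
\title{\Large{\textbf{THE EXACT SATURATION NUMBER FOR $2C_2$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How few sets can a family of subsets of $[n]$ have if it contains no two incomparable chains of size two (the poset $2C_2$), and is maximal with this property? A maximal chain together with the singletons is such a family, so the answer is at most $2n$. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os proved a lower bound of $n+2$ and asked whether it can be raised to $2n$, and Martin and Veldt later reached $(3n+1)/2$. In this paper we close the gap, showing that the answer is exactly $2n$ for every $n$.
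\end{abstract}

\section{Introduction}
Let $\cP$ be a finite poset. A family $\cF$ of subsets of $[n]=\{1,2,\dots,n\}$ contains an \textit{induced copy} of $\cP$ if some subfamily of $\cF$, ordered by inclusion, is isomorphic to $\cP$. The family is $\cP$-\textit{saturated} if it has no induced copy of $\cP$, while every strictly larger family of subsets of $[n]$ has one. The least size of such a family is the \textit{induced saturation number} $\sat(n,\cP)$.

The study of this parameter was started by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{FKK}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} proved that it is always either bounded or at least $\log_2 n$, and Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} replaced the logarithm by a function of order $\sqrt n$. Bastide, Groenland, Ivan and Johnston \cite{BGIJ} gave a polynomial upper bound for every poset.

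Precise answers are rare, even for very small posets. Only recently did Ivan and Jaffe \cite{four} complete the proof that every poset on at most four points has bounded or linear saturation number. Exact values are known, for example, for antichains when $n$ is large, by work of Bastide, Groenland, Jacob and Johnston \cite{BGJJ}, and for the diamond, whose saturation number Ivan and Jaffe \cite{diamond} showed to be $n+1$.

Our subject is the poset $2C_2$, made of two chains of size two with no relations between them. By a theorem of Fishburn \cite{Fishburn}, the finite posets with no induced copy of $2C_2$ are the interval orders. Thus $\sat(n,2C_2)$ is the size of the smallest maximal interval order inside the Boolean lattice.

\begin{center}
\begin{tikzpicture}
\node (a) at (0,0) {$\bullet$};
\node (b) at (0,1.4) {$\bullet$};
\node (c) at (1.4,0) {$\bullet$};
\node (d) at (1.4,1.4) {$\bullet$};
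\draw (a) -- (b);
\draw (c) -- (d);
\node at (0.7,-0.8) {The poset $2C_2$.};
\end{tikzpicture}
\end{center}

It was shown in \cite{KLMPP} that every $2C_2$-saturated family contains a maximal chain, and that $n+2\leq\sat(n,2C_2)\leq 2n$ for $n\geq3$. The same paper raised the question of improving the lower bound to $2n$. The best lower bound so far is $(3n+1)/2$, due to Martin and Veldt \cite{MV}. They also checked by computer that the answer is $2n$ for $n\leq 6$, and found many different saturated families of size $2n$. We determine the saturation number for all $n$.

\begin{theorem}\label{main}
For every $n\geq1$ we have $\sat(n,2C_2)=2n$.
\end{theorem}

Our strategy comes from the work of Ivan and Jaffe on the diamond \cite{diamond}. They attach to a saturated family a maximal antichain which has a lower part and an upper part, and they probe it with sets obtained from a member by deleting one element and adding others. A greedily chosen sequence of nested families then lets them assign distinct sets to elements of the ground set. We show that a $2C_2$-saturated family, once a suitable maximal chain is removed, is also a `maximal antichain', but for a relation that is weaker than inclusion and is not transitive. We divide it into a lower and an upper part by means of a sequence of nested families. Each lower set is charged to its largest element, and each upper set to the smallest element it misses. An exchange argument then shows that between any two uncharged elements some element is charged twice.

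Two older ideas are also in the background. Ahlswede, Erd\H os and Graham \cite{AEG} proved that every maximal antichain in the Boolean lattice splits into two parts, such that every set is above a member of the first or below a member of the second. Our division is a substitute for this splitting in the non-transitive setting. The charging is in the spirit of Tarsi's lemma \cite{AL}, which says that a minimal unsatisfiable CNF formula has more clauses than variables. None of these results is assumed, and the proof is self-contained.

The paper is organised as follows. In Section 2 we remove the chain and describe the family that is left. In Section 3 we construct the lower and upper parts. In Section 4 we carry out the charging and prove Theorem~\ref{main}.

All copies of posets are induced. We write $[0]=\emptyset$, and we call the sets $[0],[1],\dots,[n]$ \textit{initial}. All other subsets of $[n]$ are \textit{non-initial}.

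\section{Setup and preliminary lemmas}
We start with a convenient way of recognising $2C_2$.

\begin{lemma}\label{recognise}
A family contains a copy of $2C_2$ if and only if it has members $Y\subsetneq Z$ and $Y'\subsetneq Z'$ such that $Y\not\subseteq Z'$ and $Y'\not\subseteq Z$.
\end{lemma}
\begin{proof}
A copy of $2C_2$ clearly gives such sets. Conversely, take four such sets. If one of $Y,Z$ were contained in one of $Y',Z'$, we would have $Y\subseteq Z'$. If one of $Y',Z'$ were contained in one of $Y,Z$, we would have $Y'\subseteq Z$. Hence the four sets form a copy of $2C_2$.
\end{proof}

Call a family \textit{threaded} if for any two of its members $Y\subsetneq Z$ there is $k$ with $Y\subseteq[k]\subseteq Z$. A threaded family has no copy of $2C_2$. Indeed, if $Y\subseteq[k]\subseteq Z$ and $Y'\subseteq[k']\subseteq Z'$, where without loss of generality $k\leq k'$, then $Y\subseteq Z'$.

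The upper bound is Proposition 3.9 of \cite{KLMPP}, and we include its short proof.

\begin{lemma}[\cite{KLMPP}]\label{upper}
The initial sets together with the singletons form a $2C_2$-saturated family of size $2n$.
\end{lemma}
\begin{proof}
The family has $(n+1)+(n-1)$ members. It is threaded, since of any two distinct comparable members at least one is initial. Let $X$ be a set outside the family, let $a$ be the smallest element of $[n]\setminus X$, and let $b$ be the largest element of $X$. As $X$ is non-initial and $|X|\geq 2$, we have $b>c$, where $c=\max\{a,2\}$. By Lemma~\ref{recognise}, the pairs $\{b\}\subsetneq X$ and $\{a\}\subsetneq[c]$ give a copy of $2C_2$.
\end{proof}

For a non-initial set $X$ we define
$$a(X)=\min([n]\setminus X)\qquad\text{and}\qquad b(X)=\max X,$$
so that $a(X)<b(X)$. For non-initial sets $X$ and $Y$ we write
$$Y\sqsubseteq X\qquad\text{if}\qquad Y\subseteq X\ \text{ and }\ a(X)<b(Y).$$
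If $Y\subseteq X$ then $b(Y)\neq a(X)$. So in this case either $Y\sqsubseteq X$, or $Y\subseteq[b(Y)]\subseteq X$. In other words, $Y\sqsubseteq X$ says that $Y\subseteq X$ and no initial set lies between them. This relation is reflexive, but in general it is not transitive.

The next lemma refines the result of \cite{KLMPP} that a saturated family contains a maximal chain. As in that proof, the starting point is that strict down-sets are nested. Martin and Veldt \cite{MV} describe two ways in which a comparable pair can sit relative to such a chain, and the point here is that for a well-chosen chain only one of them occurs.

\begin{lemma}\label{reduction}
Let $\cF$ be a $2C_2$-saturated family with ground set $[n]$. After a relabelling of the ground set, $\cF$ contains all the initial sets, and the family $\cG$ of its non-initial members has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
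\item If $Y,Z\in\cG$ and $Y\sqsubseteq Z$, then $Y=Z$.
\item For every non-initial set $X$ there exists $Y\in\cG$ such that $Y\sqsubseteq X$ or $X\sqsubseteq Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\in\cF$, let $\cD(Z)=\{Y\in\cF:Y\subsetneq Z\}$. Suppose that there exist $Y\in\cD(Z)\setminus\cD(Z')$ and $Y'\in\cD(Z')\setminus\cD(Z)$. If $Y\subseteq Z'$, then $Y=Z'$, and so $Y'\subsetneq Z$, a contradiction. Thus $Y\not\subseteq Z'$, and in the same way $Y'\not\subseteq Z$, contradicting Lemma~\ref{recognise}. Hence the families $\cD(Z)$ are nested.

It follows that the sets $\bigcup_{Y\in\cD(Z)}Y$, for $Z\in\cF$, form a chain. Extend it to a maximal chain, and relabel the ground set so that this is the chain of initial sets. If $Y\subsetneq Z$ are in $\cF$, then the union of $\cD(Z)$ is an initial set lying between $Y$ and $Z$. Therefore $\cF$ is threaded, which gives (G1).

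Adding an initial set to a threaded family keeps it threaded, so by saturation all the initial sets are in $\cF$. Finally, if (G2) fails for $X$, then $X\notin\cF$ and $\cF\cup\{X\}$ is threaded, again contradicting saturation.
\end{proof}

From now on, $\cG$ is a family of non-initial sets satisfying (G1) and (G2), and our aim is to show that $|\cG|\geq n-1$. We will often use (G1) in the following form:
\begin{equation}\label{through}
\text{if } Y,Z\in\cG \text{ and } Y\subsetneq Z,\ \text{ then } b(Y)<a(Z),\ \text{ that is, } [b(Y)]\subseteq Z.
\end{equation}

Let us see where the difficulty lies. Martin and Veldt \cite{MV} work with the $n-1$ sets $[k-1]\cup\{k+1\}$, which they call shackles. If $Y\sqsubseteq[k-1]\cup\{k+1\}$ then $b(Y)=k+1$, and if $[k-1]\cup\{k+1\}\sqsubseteq Y$ then $a(Y)=k$. So a member of $\cG$ is related to at most two shackles, and (G2) gives $|\cG|\geq(n-1)/2$, which is their bound. One cannot hope to match the shackles to distinct members related to them. For instance, when $n=5$ the family $\{\{3\},\{2,5\},\{1,4,5\},\{1,2,4\}\}$ satisfies (G1) and (G2), and $\{2,5\}$ is its only member related to either of the shackles $\{2\}$ and $\{1,2,3,5\}$. The loss is made up by $\{1,4,5\}$, which is related to no shackle at all.

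\section{Splitting the family $\cG$}
In this section we partition $\cG$ into a lower part $\cL$ and an upper part $\cR$. Roughly speaking, we want every set obtained by enlarging a member of $\cR$ to lie above a member of $\cL$, and we want every member of $\cL$ to be indispensable for an enlargement of its own. We can only ask this of certain enlargements, which we now define.

Let $Y\in\cG$. A \textit{test for $Y$} is a pair $(X,j)$, with $j\in X\subseteq[n]$, such that
\begin{enumerate}[label=(T\arabic*)]
\item $Y\subseteq X\setminus\{j\}$ and $a(Y)\notin X$;
\item every $Z\in\cG\setminus\{Y\}$ with $X\setminus\{j\}\subseteq Z$ satisfies $a(Z)>b(X)$.
\end{enumerate}
Note that (T1) implies that $X$ is non-initial, that $a(X)=a(Y)<j$, and that $Y\sqsubseteq X$. A subfamily of $\cG$ \textit{passes} the test $(X,j)$ if it has a member $L$ with $L\sqsubseteq X$.

\begin{lemma}\label{interior}
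Let $Y\in\cG$, and let $j\notin Y$ be such that $a(Y)<j<b(Y)$. Then $(Y\cup\{j\},j)$ is a test for $Y$.
\end{lemma}
\begin{proof}
Condition (T1) is clear. Since $b(Y\cup\{j\})=b(Y)$, condition (T2) is exactly \eqref{through}.
\end{proof}

We now construct the nested families. List the members of $\cG$ as $Y_1,\dots,Y_m$ in non-decreasing order of $a$, and among sets with the same value of $a$ in non-decreasing order of $b$. Let $\cL_0=\cG$, and for $1\leq t\leq m$ let
$$\cL_t=\begin{cases}\cL_{t-1}\setminus\{Y_t\}&\text{if $\cL_{t-1}\setminus\{Y_t\}$ passes every test for $Y_t$,}\\ \cL_{t-1}&\text{otherwise.}\end{cases}$$
When deciding whether to discard $Y_t$ we look only at its own tests. The order has been chosen so that this does no harm to the sets discarded earlier.

\begin{lemma}\label{passes}
For every $0\leq t\leq m$, the family $\cL_t$ passes every test for every member of $\cG$.
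\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ holds because each set passes its own tests. Let $t\geq1$. We may assume that $\cL_t=\cL_{t-1}\setminus\{Y_t\}$, so that $\cL_t$ passes every test for $Y_t$. If $s>t$, then $Y_s\in\cL_t$, and so $\cL_t$ passes every test for $Y_s$.

It remains to consider a test $(X,j)$ for $Y_s$, where $s<t$. Since $\cL_{t-1}$ passes it, we are done unless $Y_t\sqsubseteq X$. In that case $a(Y_t)\leq a(X)=a(Y_s)$, and so the ordering gives
$$a(Y_t)=a(Y_s)\qquad\text{and}\qquad b(Y_s)\leq b(Y_t).$$
In particular $a(Y_t)<b(Y_s)$, so by \eqref{through} there exists $k\in Y_s\setminus Y_t$. The two displayed relations imply that $a(Y_t)<k<b(Y_t)$. By Lemma~\ref{interior}, $(Y_t\cup\{k\},k)$ is a test for $Y_t$, and hence there exists $L\in\cL_t$ with $L\sqsubseteq Y_t\cup\{k\}$. As $Y_t\cup\{k\}\subseteq X$ and $a(Y_t\cup\{k\})=a(X)$, we get $L\sqsubseteq X$, as required.
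\end{proof}

Let $\cL=\cL_m$ and $\cR=\cG\setminus\cL$. The following is all that we need to know about this partition.

\begin{proposition}\label{split}
The families $\cL$ and $\cR$ have the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $Y\in\cR$ and $(X,j)$ is a test for $Y$, then there exists $L\in\cL$ such that $L\sqsubseteq X$ and $L\not\subseteq Y$.
\item If $Y\in\cL$, then there is a test $(X,j)$ for $Y$ such that $Y$ is the only $L\in\cL$ with $L\sqsubseteq X$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (P1), Lemma~\ref{passes} gives $L\in\cL$ with $L\sqsubseteq X$. We have $b(L)>a(X)=a(Y)$, so $L\subseteq Y$ would mean that $L\sqsubseteq Y$. This is ruled out by (G1), as $L\neq Y$.

For (P2), let $Y=Y_t$. Since $Y_t$ was not discarded, some test for $Y_t$ is not passed by $\cL_{t-1}\setminus\{Y_t\}$. It is then not passed by the subfamily $\cL\setminus\{Y_t\}$ either.
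\end{proof}

We call a test as in (P2) a \textit{private test} for $Y$.

\section{Proof of the main result}
We \textit{charge} each $Y\in\cL$ to the element $b(Y)$, and each $Y\in\cR$ to the element $a(Y)$. Every member of $\cG$ is thus charged to exactly one element of $[n]$. An element is \textit{uncharged} if no set is charged to it. The theorem will follow quickly from the next proposition.

\begin{proposition}\label{between}
Let $p<q$ be uncharged elements. Then there exists $k$ with $p<k<q$ to which both a member of $\cL$ and a member of $\cR$ are charged.
\end{proposition}

The idea of the proof is the following. If there is no such $k$, then we can write down a set $C\cup\{i\}$ which is above no member of $\cL$, and which lies in a member $Z$ of $\cL$. Using a private test $(X,j)$ for $Z$, we exchange $i$ for $j$, possibly enlarging $C$, and obtain another set of the same kind. An extremal choice shows that this cannot be done indefinitely.

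\begin{proof}
Suppose that there is no such $k$. Let
$$D=\{k: p<k<q \text{ and } k=a(Y)\text{ for some }Y\in\cR\}\qquad\text{and}\qquad A=[p-1]\cup D.$$
We record three facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $Z\in\cG$, $A\subseteq Z$ and $a(Z)\leq q$, then $Z\in\cL$.
\item No $L\in\cL$ has $b(L)\in D\cup\{p,q\}$.
\item If $Y\in\cR$ and $Y\sqsubseteq X$, where $a(X)=p$, then $a(Y)<p<b(Y)$.
\end{enumerate}
In (F1) we have $p\leq a(Z)\leq q$ and $a(Z)\notin D$, and no member of $\cR$ is charged to such an element. Fact (F2) holds because $p$ and $q$ are uncharged and, by our assumption, no member of $\cL$ is charged to an element of $D$. In (F3) we have $a(Y)\leq p<b(Y)$ by the definition of $\sqsubseteq$, and $a(Y)\neq p$ because $p$ is uncharged.

Call a triple $(C,i,Z)$, where $C\subseteq[n]$, $i\in[n]$ and $Z\in\cG$, \textit{good} if
\begin{enumerate}[label=(\alph*)]
\item $A\subseteq C$, $p\notin C$, $i\notin C$ and $i>p$;
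\item $C\cup\{i\}\subseteq Z$ and $a(Z)\leq q$;
\item there is no $U\in\cG$ with $C\subseteq U$ and $q<a(U)\leq i$;
\item there is no $L\in\cL$ with $L\sqsubseteq C\cup\{i\}$.
\end{enumerate}
By (a), the set $C\cup\{i\}$ is non-initial and $a(C\cup\{i\})=p$. By (a), (b) and (F1), the set $Z$ in a good triple always belongs to $\cL$.

\begin{claim}\label{start}
There exists a good triple.
\end{claim}
\begin{proof}
Take $C=A$ and $i=q$. Then (a) and (c) are immediate. If $L\sqsubseteq A\cup\{q\}$, then $b(L)>p$, and so $b(L)\in D\cup\{q\}$. Thus (d) follows from (F2).

Suppose that $Y\sqsubseteq A\cup\{q\}$ for some $Y\in\cG$. By (d) we have $Y\in\cR$, and by (F3) we have $a(Y)<p<b(Y)$. As $p\notin Y$, Lemma~\ref{interior} shows that $(Y\cup\{p\},p)$ is a test for $Y$. By (P1) there is $L\in\cL$ with $p\in L\subseteq Y\cup\{p\}$. Then $b(L)\geq p$ and $L\subseteq A\cup\{p,q\}$, so $b(L)\in D\cup\{p,q\}$, contradicting (F2).

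Hence, by (G2), there is $Z\in\cG$ with $A\cup\{q\}\sqsubseteq Z$. This means that $A\cup\{q\}\subseteq Z$ and $a(Z)<q$, so $(A,q,Z)$ is good.
\end{proof}

\begin{claim}\label{step}
Let $(C,i,Z)$ be a good triple, let $(X,j)$ be a private test for $Z$, and let
$$C'=\big(C\cup\{k\in X:k>a(Z)\}\big)\setminus\{i,j\}.$$
Then $C\subseteq C'$, and there exists $Z'\in\cG$ such that $(C',j,Z')$ is good.
\end{claim}
\begin{proof}
Recall that $C\cup\{i\}\subseteq Z\subseteq X\setminus\{j\}$, and that $j>a(X)=a(Z)\geq p$. In particular $j\notin C\cup\{i\}$, and so $C\subseteq C'$. Let
$$E=C\cup\{i\}\cup\{k\in X:k>a(Z)\}=C'\cup\{i,j\}.$$
Then
\begin{equation}\label{EX}
X=E\cup[a(Z)-1],\qquad a(E)=p\qquad\text{and}\qquad b(E)=b(X).
\end{equation}
We prove three statements about $E$.

\medskip
\noindent\textbf{Step 1.} \textit{If $L\in\cL$ and $L\sqsubseteq E$, then $L=Z$.}

We have $L\subseteq E$ and $b(L)>p$. Also $b(L)\neq a(Z)$, as $a(Z)\notin X$. If $b(L)<a(Z)$, then $L\subseteq C\cup\{i\}$, and so $L\sqsubseteq C\cup\{i\}$, contradicting (d). Thus $b(L)>a(Z)=a(X)$, which gives $L\sqsubseteq X$. Since the test is private, $L=Z$.

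\medskip
\noindent\textbf{Step 2.} \textit{If $U\in\cG$, $C'\subseteq U$ and $a(U)\leq b(E)$, then $a(U)\leq q$.}

Suppose that $a(U)>q$. Since $C\subseteq U$, condition (c) gives $a(U)>i$, and hence $i\in U$. As $a(Z)\leq q<a(U)$, we also have $[a(Z)-1]\subseteq U$ and $U\neq Z$. By \eqref{EX} it follows that $X\setminus\{j\}\subseteq U$ and $a(U)\leq b(X)$. This contradicts condition (T2) for the test $(X,j)$.

\medskip
\noindent\textbf{Step 3.} \textit{There exists $Z'\in\cG$ such that $E\setminus\{i\}\subseteq Z'$ and $a(Z')\leq b(E)$.}

The set $E\setminus\{i\}$ contains $[p-1]$ and $j$, but not $p$. So it is non-initial, and $a(E\setminus\{i\})=p$. If $E\setminus\{i\}\sqsubseteq Z'$ for some $Z'\in\cG$, we are done. By (G2), we may therefore assume that $Y\sqsubseteq E\setminus\{i\}$ for some $Y\in\cG$. Then $Y\sqsubseteq E$, and $Y\neq Z$ because $i\in Z$. So $Y\in\cR$ by Step 1, and $a(Y)<p<b(Y)$ by (F3). Let
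$$X^*=Y\cup\{i\}\cup\{k\in E:k>b(Y)\}\subseteq E.$$
Every element of $X^*\setminus Y$ is greater than $p$. In particular $a(Y)\notin X^*$, so the pair $(X^*,i)$ satisfies (T1) for $Y$.

Suppose that $(X^*,i)$ is a test for $Y$. By (P1), there is $L\in\cL$ with $L\subseteq X^*$ and $L\not\subseteq Y$. Then $b(L)>p$, so $L\sqsubseteq E$, and Step 1 gives $L=Z$. But $a(Y)\in[p-1]\subseteq Z$, whereas $a(Y)\notin X^*$, a contradiction.

Therefore (T2) fails for $(X^*,i)$. That is, there exists $Z'\in\cG\setminus\{Y\}$ with $X^*\setminus\{i\}\subseteq Z'$ and $a(Z')\leq b(X^*)\leq b(E)$. Since $Y\subsetneq Z'$, we have $[b(Y)]\subseteq Z'$ by \eqref{through}. The elements of $E\setminus\{i\}$ that exceed $b(Y)$ lie in $X^*\setminus\{i\}$, and hence also in $Z'$. Thus $E\setminus\{i\}\subseteq Z'$, which completes Step 3.

\medskip
We now check that $(C',j,Z')$ is good, noting that $C'\cup\{j\}=E\setminus\{i\}$. Condition (a) holds because $A\subseteq C\subseteq C'$, $p\notin E$, $j\notin C'$ and $j>p$. Condition (b) follows from Step 3, together with Step 2 applied to $U=Z'$. Condition (c) follows from Step 2, since $j\leq b(E)$. Finally, if $L\in\cL$ and $L\sqsubseteq E\setminus\{i\}$, then $L\sqsubseteq E$, so $L=Z$ by Step 1. This is impossible as $i\in Z$, and so (d) holds.
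\end{proof}

By Claim~\ref{start}, we may speak of the good triples $(C,i,Z)$ for which $|C|$ is as large as possible. Call these triples \textit{extremal}. When Claim~\ref{step} is applied to an extremal triple, it must give $C'=C$. Since $Z\subseteq X\setminus\{j\}$, this means that every element of $Z$ greater than $a(Z)$ lies in $C\cup\{i\}$. Thus every extremal triple satisfies
\begin{equation}\label{tight}
Z\subseteq[a(Z)-1]\cup C\cup\{i\}.
\end{equation}

Now choose an extremal triple $(C,i,Z)$ with $a(Z)$ as large as possible, and let $(X,j)$ be a private test for $Z$. Claim~\ref{step} gives a good triple $(C,j,Z')$. It is also extremal, so $a(Z')\leq a(Z)$. Applying \eqref{tight} to this new triple, we obtain
$$Z'\subseteq[a(Z')-1]\cup C\cup\{j\}\subseteq[a(Z)-1]\cup C\cup\{j\}\subseteq X.$$
Moreover $j\in Z'$ and $j>a(X)$, so $Z'\sqsubseteq X$. However, $Z'\in\cL$, and $Z'\neq Z$ because $j\notin Z$. This contradicts the fact that $(X,j)$ is a private test for $Z$, and the proposition is proved.
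\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Lemma~\ref{upper}. For the lower bound, let $\cF$ be a $2C_2$-saturated family, and let $\cG$ be the family given by Lemma~\ref{reduction}, so that $|\cF|=n+1+|\cG|$. Split $\cG$ and charge its members as above, and let $u$ be the number of uncharged elements.

If $u=0$, then $|\cG|\geq n$. If $u\geq1$, then each of the other $n-u$ elements has at least one set charged to it. Moreover, by Proposition~\ref{between}, each of the $u-1$ gaps between consecutive uncharged elements contains an element with at least two sets charged to it. Hence
$$|\cG|\geq(n-u)+(u-1)=n-1.$$
In both cases $|\cF|\geq 2n$, and therefore $\sat(n,2C_2)=2n$.
\end{proof}

\section{Concluding remarks}
Our argument gives some information about a saturated family of size exactly $2n$. In such a family, no element has three sets charged to it, and the uncharged elements alternate with the doubly charged ones, beginning and ending with an uncharged element. This is far from a description of all the extremal families, which by the work of Martin and Veldt \cite{MV} are numerous.

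\begin{question}
Is there a recursive description of the $2C_2$-saturated families of size $2n$? How many are there?
\end{question}

Another four-point poset for which the order of growth is known, but not the exact value, is the butterfly, which consists of two incomparable elements below two other incomparable elements. Its saturation number is at least $n+1$, by a result of Ivan \cite{butterfly}, and at most $6n-10$ \cite{KLMPP}. It would be interesting to know whether a butterfly-saturated family can also be reduced to an antichain-like family, to which a splitting and charging argument applies.

\begin{question}
What is the exact saturation number for the butterfly?
\end{question}

\end{document}
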